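\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Za}{Z_{\mathrm{alg}}}
\newcommand{\bm}{\boldsymbol{\mu}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title[Ancient Solutions of the Yang-Mills Flow]{The Yang-Mills Flow Backwards in Time: Classification of Ancient Solutions Over K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite energy ancient solutions of the Yang-Mills flow on a holomorphic vector bundle, or more generally a reflexive sheaf, $E$ over a compact K\"ahler manifold of any dimension. They correspond bijectively to filtrations of $E$ by saturated subsheaves whose quotients have strictly increasing slopes and polystable double duals, together with an Hermitian-Einstein metric on each double dual. As $t\to-\infty$ every such solution converges exponentially fast, without gauge transformations, and its curvature blows up exactly along the singular set of the filtration. This describes the unstable sets of all critical points in the space of integrable connections, including the singular ones, and is the counterpart for the backward flow of the conjecture of Bando and Siu. As applications we determine which critical points are joined by flow lines, and we identify the long time limits of arbitrary sequences of solutions with bounded energy.
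\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Yang-Mills flow over a compact K\"ahler manifold $(X,\omega)$ as time tends to $-\infty$. A Morse theory for a functional requires two pieces of information about each critical point: which trajectories of the gradient flow end there, and which begin there. For the Yang-Mills functional on the space of integrable unitary connections, the first question has been answered in all dimensions. Our aim is to answer the second.

Two lines of earlier work lead to this problem. The first starts with Atiyah and Bott \cite{AB}, who predicted that over a Riemann surface the stable sets of the flow are the Harder-Narasimhan strata. This was proven by Daskalopoulos \cite{D} and R\aa de \cite{R}. In higher dimensions the flow bubbles at infinity. Bando and Siu \cite{BS} conjectured that its limit is nevertheless $Gr^{HNS}_\omega(E)^{**}$, the double dual of the graded object of the Harder-Narasimhan-Seshadri filtration. Their conjecture was established by Daskalopoulos and Wentworth \cite{DW} for surfaces, by Sibley \cite{SIB} and Jacob \cite{J} for bundles in general, and by Li, Zhang and Zhang \cite{LZZ} for reflexive sheaves. Sibley and Wentworth \cite{SW} identified the bubbling set. Finer asymptotics are studied in \cite{HKKP} and \cite{L}, and more general base metrics in \cite{CLZZ} and \cite{JI}. All of these results concern $t\to+\infty$.

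The second line concerns ancient solutions, that is, solutions defined for all $t\leq0$. The flow cannot usually be solved backwards, so these are very special. Over a Riemann surface, Wilkin \cite{W} constructed the solutions issuing from a given critical point, also for Higgs bundles. He showed that their isomorphism classes are described by filtrations whose slopes are ordered oppositely to those of the Harder-Narasimhan filtration, and he deduced a criterion for the existence of flow lines. His is the work closest to ours. For elliptic functionals there is a general theory of ancient solutions near a smooth critical point, see Choi and Mantoulidis \cite{CM}.

These methods rely on linearising at a smooth limit, and when $\dim X\geq2$ there need not be one. Uhlenbeck compactness only provides limits along sequences $t_j\to-\infty$, away from bubbling sets which might depend on the sequence. Moreover the Harder-Narasimhan filtration, which tells one in advance what the forward limit should be, gives no guidance. The relevant subsheaves have to be extracted from the solution itself. We are not aware of any earlier result on ancient solutions of this flow which allows bubbling.

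To state our results, we fix the holomorphic structure and write the flow as an equation for an hermitian metric:
\begin{equation}\label{flow}
h_t^{-1}\frac{\partial h_t}{\partial t}=-2K_{h_t},\qquad K_h=\sqrt{-1}\Lambda_\omega F_h .
\end{equation}
We denote by $A_t$ the corresponding solution of the Yang-Mills flow. An ancient solution on a vector bundle has \textbf{finite energy} if $\sup_{t\leq0}YM(A_t)<\infty$. The definition for reflexive sheaves is given in Section 2.1.

\begin{definition}
An \textbf{ascending filtration} of a reflexive sheaf $E$ is a filtration $0=E_0\subset E_1\subset\cdots\subset E_l=E$ by saturated subsheaves, such that the quotients $Q_i=E_i/E_{i-1}$ have slopes $\mu_1<\cdots<\mu_l$ and each $Q_i^{**}$ is polystable. A \textbf{marking} is a choice of an admissible Hermitian-Einstein metric $k_i$ on each $Q_i^{**}$. We write $\Za$ for the set of points where some $Q_i$ is not locally free.
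\end{definition}

\begin{theorem}\label{main}
Let $E$ be a reflexive sheaf on a compact K\"ahler manifold. For every finite energy ancient solution $h_t$ on $E$ there is a unique marked ascending filtration such that
\begin{equation}\label{growth}
\lim_{t\to-\infty}e^{\mu_it}|v|_{h_t}=|[v]|_{k_i}
\end{equation}
whenever $v$ lies in the fibre of $E_i$ at a point of $X-\Za$. Here $[v]$ is the image of $v$ in $Q_i$. Conversely, every marked ascending filtration of $E$ arises from exactly one finite energy ancient solution.
\end{theorem}

No assumption is made on the singularities, or on the behaviour of the solution at $-\infty$. Note that semistability of the quotients is not sufficient. This contrasts with the forward flow, and is analogous to the ``no semistability at infinity'' theorem of Sun and Zhang \cite{SZ} for Calabi-Yau metrics. The next result describes the limit of the connections.

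\begin{theorem}\label{conv}
Let $A_t$ be the Yang-Mills flow corresponding to a finite energy ancient solution.
\begin{enumerate}
\item As $t\to-\infty$, $A_t$ converges exponentially fast in $L^2(X)$ and in $C^\infty_{loc}(X-\Za)$, without gauge transformations. The limit is isomorphic to the direct sum of the Hermitian-Einstein connections on the $Q_i^{**}$.
\item If $E$ is locally free at $x\in\Za$, then $\sup_B|F_{A_t}|\to\infty$ as $t\to-\infty$ for every ball $B$ containing $x$.
\end{enumerate}
\end{theorem}

By \cite{BS}, an admissible Yang-Mills connection is determined up to gauge by its reflexive sheaf, which is a direct sum of stable sheaves. Combining the two theorems with the solution of the Bando-Siu conjecture, we obtain the flow lines.

\begin{corollary}\label{lines}
Let $G_-$ and $G_+$ be direct sums of stable reflexive sheaves. The following are equivalent:
\begin{enumerate}
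\item There is a smooth integrable solution $A_t$, $t\in\mathbb R$, of bounded energy, whose Uhlenbeck limits at $\pm\infty$ are the Yang-Mills connections on $G_\pm$.
\item There is a holomorphic vector bundle $E$ with an ascending filtration such that $\oplus_iQ_i^{**}\cong G_-$ and $Gr_\omega^{HNS}(E)^{**}\cong G_+$.
\end{enumerate}
\end{corollary}

The classification also governs the forward flow when the initial holomorphic structure is allowed to vary. This is our reason for working with reflexive sheaves.

\begin{theorem}\label{attr}
Let $A^j_t$, $t\geq0$, be integrable solutions of the Yang-Mills flow on a fixed hermitian bundle, with $\sup_jYM(A^j_0)<\infty$, and let $t_j\to\infty$. Then a subsequence of the solutions $A^j_{t_j+t}$, $t\leq0$, converges to the solution attached to a marked ascending filtration of a reflexive sheaf. The convergence is locally smooth modulo gauge, away from a closed subset of $X$ of finite $(2n-4)$-dimensional Hausdorff measure, where $n=\dim X$.
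\end{theorem}

We now outline the proofs. Section 2 collects the facts we need about admissible metrics, and about the symmetric space of metrics on a filtered vector space. In Section 3 we construct the filtration. Convexity of Donaldson's functional shows that $h_t$ recedes from $h_0$ at the largest possible speed. Subharmonicity turns this into a statement at almost every point of $X$, where a theorem of Kaimanovich provides a flag. The argument of Uhlenbeck-Yau and Simpson shows that these flags are holomorphic.

Section 4 contains the main tool. As in \cite{SIB}, we resolve the singularities of the filtration and scale the extension classes. On the resolution the filtration splits holomorphically over small open sets, so the scaling is locally an exact symmetry of the flow. Different local symmetries agree up to an exponentially small error as $t\to-\infty$. We deduce that the distance decreasing property of the flow survives in $L^1$, up to this error, in spite of bubbling.

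In Section 5 we apply this principle to a solution and its own time translate. This gives exponential convergence, and polystability follows. In Section 6 we apply it to construct ancient solutions as limits of solutions started at earlier and earlier times. The use of the distance decreasing property for this purpose goes back to \cite{W}, and its use for comparison with approximate solutions is central to \cite{HKKP}. Section 7 completes the proofs.

We end with two comments. First, the finite energy hypothesis cannot be dropped. On the trivial line bundle, $\log h_t=e^{-\lambda t}u$ is an ancient solution whenever $\Delta u=-\lambda u$. For bundles, the hypothesis is equivalent to at most exponential growth of $h_t$ (Proposition \ref{exp}). Secondly, we describe individual flow lines only. We do not treat the compactification of spaces of flow lines by broken ones, which a complete Morse theory would also require.

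\section{Preliminary Remarks}

\subsection{Admissible Metrics and the Flow}

Throughout, $X$ is connected, of dimension $n$ and volume $2\pi/(n-1)!$, so that an Hermitian-Einstein metric on a sheaf of slope $\mu$ has $K_h=\mu\,\mathbf{Id}$. Integrals over $X$ and $L^p$ norms refer to the probability measure proportional to $\omega^n$, unless another volume form is indicated. We put $\Delta=2\sqrt{-1}\Lambda_\omega\partial\db$ and use the Hilbert-Schmidt norm on endomorphisms. The letters $C$ and $c$ denote positive constants which may change from line to line.

Let $E$ be a reflexive sheaf of rank $r$ with singular set $S$. A smooth metric on $E|_{X-S}$ is \textbf{admissible} if $K_h\in L^\infty$ and $F_h\in L^2$. An \textbf{admissible solution} is a smooth solution of (\ref{flow}) on $(X-S)\times J$, where $J$ is an interval, for which these two norms are bounded on compact subintervals. It is a \textbf{finite energy ancient solution} if $J=(-\infty,0]$ and the norms are bounded on all of $J$. For bundles this is equivalent to a bound on the Yang-Mills energy, since $|K|^2$ is a subsolution of the heat equation.

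We write $K_t$ and $F_t$ for $K_{h_t}$ and $F_{h_t}$. The solution of $\partial_tg_t=-g_tK_t$, $g_0=\mathbf{Id}$, is an isometry $(E,h_t)\to(E,h_0)$. It carries the Chern connection to a solution $A_t$ of the Yang-Mills flow, with $|\partial_tA_t|=|\nabla K_t|$. Every integrable solution of the Yang-Mills flow arises in this way.

\begin{theorem}[Bando-Siu \cite{BS}]\label{BS}
\leavevmode
\begin{enumerate}
\item Let $\Sigma\subset X$ be closed and of finite $(2n-4)$-dimensional Hausdorff measure. An hermitian holomorphic bundle on $X-\Sigma$ with $F_h\in L^2$ and $K_h\in L^\infty$ extends to a reflexive sheaf on $X$. Local sections of the extension have locally bounded norm, and $h$ extends over its locally free part as a metric of class $L^q_{2,loc}$ for all $q<\infty$.
\item A reflexive sheaf has an admissible Hermitian-Einstein metric if and only if it is polystable. The Einstein constant is its slope.
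\item In a local holomorphic frame, bounds on $h$, $h^{-1}$ and $K_h$ imply interior $C^{1,\alpha}$ bounds on $h$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{reg}
For a solution of (\ref{flow}), the bounds in (3) give interior bounds on all derivatives. Indeed $\partial_th$ is bounded, so by interpolation $\partial h$ is H\"older continuous in space and time, and the parabolic Schauder estimates apply. Together with (1), this shows that a solution on $X-\Sigma$ with $\|K_t\|_{L^\infty}$ and $\|F_t\|_{L^2}$ bounded is an admissible solution on the reflexive extension.
\end{remark}

\subsection{Differential Inequalities}

For metrics $h$ and $h'=he^s$, with $s$ self-adjoint, put $d(h,h')=|s|$. This is a function on $X-S$. Differentiating $K$ along the path $he^{\tau s}$ gives
\begin{equation}\label{basic}
\Tr\big(s(K_{h'}-K_h)\big)=-\tfrac14\Delta|s|^2+\int_0^1|\db s|^2_{he^{\tau s}}\,d\tau .
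\end{equation}

\begin{lemma}\label{ineq}
The following hold in the sense of distributions wherever the metrics are smooth.
\begin{enumerate}
\item $\Delta d(h,h')\geq-2(|K_h|+|K_{h'}|)$, and the same bound holds for $\Delta\log\Tr(h^{-1}h')$.
\item If $h_t$ and $h_t'$ solve (\ref{flow}), then $(\partial_t-\Delta)d(h_t,h'_t)\leq0$.
\item Along (\ref{flow}), $(\partial_t-\Delta)|K|^2=-2|\nabla K|^2$, and $(\partial_t-\Delta)f(K)\leq0$ for every convex conjugation invariant function $f$ on hermitian matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Considering the diagonal entries of $\db s$ in an eigenbasis of $s$, we see that $|\nabla|s||^2\leq2|\db s|^2_{he^{\tau s}}$. So (\ref{basic}) gives $|s|\Delta|s|\geq-2\Tr(s(K_{h'}-K_h))$. For two solutions the right hand side equals $|s|\partial_t|s|$. Zeros of $s$ are handled by using $(|s|^2+\varepsilon)^{1/2}$. The inequality for $\log\Tr$ is \cite[Lemma 3.1]{SI}. Part (3) follows from the heat equation $\partial_tK=-\nabla^*\nabla K$, see \cite{DO}.
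\end{proof}

Let $Z\subset X$ be an analytic set of codimension at least two. Its $\rho$-neighbourhood has volume $O(\rho^4)$. So there are cut-off functions $\chi_\rho$, vanishing near $Z$ and equal to $1$ outside this neighbourhood, with
\begin{equation}\label{cut}
\|\nabla\chi_\rho\|_{L^3}+\|\Delta\chi_\rho\|_{L^{3/2}}\longrightarrow0\quad\text{as }\rho\to0 .
\end{equation}
Hence inequalities such as those of Lemma \ref{ineq} extend across $Z$ for functions bounded in $L^3$. We will use this without further comment. Fix $p=1+\frac1{2n}$. By Green's formula,
\begin{equation}\label{green}
\Delta u\geq-C_1\ \text{ on }X\quad\Longrightarrow\quad u\leq\int_Xu+CC_1,\qquad\Big\|u-\int_Xu\Big\|_{L^p}\leq CC_1 .
\end{equation}

\begin{lemma}\label{don}
Let $h_u$, $t\leq u\leq0$, be an admissible solution, and write $h_t=h_0e^s$. Then
\begin{gather}
\int_X\int_0^1|\db s|^2_{h_0e^{\tau s}}\,d\tau=\int_X\Tr\big(s(K_t-K_0)\big),\label{don1}\\
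2\int_t^0\|K_u\|^2_{L^2}\,du\leq\int_X\Tr(sK_t).\label{don2}
\end{gather}
\end{lemma}

\begin{proof}
Since $s$ is bounded, (\ref{don1}) follows from (\ref{basic}) and (\ref{cut}). Donaldson's functional is
\[
M(h,he^s)=\int_X\Tr(sK_h)+\int_X\int_0^1(1-\tau)|\db s|^2_{he^{\tau s}}\,d\tau .
\]
By (\ref{don1}), $M(h_a,h_b)$ lies between $\int_X\Tr(sK_a)$ and $\int_X\Tr(sK_b)$, where now $h_b=h_ae^s$. Simpson \cite[Propositions 2.2 and 5.1]{SI} proves that $M$ is additive for such metrics on the Zariski open set $X-S$. Hence $\frac{d}{du}M(h_0,h_u)=-2\|K_u\|_{L^2}^2$. So the left hand side of (\ref{don2}) is $M(h_0,h_t)$, and the inequality follows.
\end{proof}

\subsection{Metrics on a Filtered Vector Space}

The space $Y$ of hermitian metrics on an $r$-dimensional vector space $V$, with the distance $d$, is a symmetric space of non-positive curvature. The maps $b^*h=h(b\,\cdot,b\,\cdot)$, $b\in GL(V)$, are isometries. For an endomorphism $a$ we have
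\begin{equation}\label{elem}
|a|_{h'}\leq e^{d(h,h')}|a|_h,\qquad d(h,b^*h)\leq C\big(|b-1|_h+|b^{-1}-1|_h\big).
\end{equation}

\begin{theorem}[Kaimanovich \cite{KA}]\label{kai}
Let $y_j=y_0e^{s_j}$ be a sequence in $Y$ with $d(y_j,y_{j+1})$ bounded, and suppose that the ordered eigenvalues of $s_j/j$ converge. Then $s_j/j$ converges to some $u$, and $d(y_j,y_0e^{ju})=o(j)$.
\end{theorem}

Now fix a flag $0=V_0\subset\cdots\subset V_l=V$ and real weights $\mu_1<\cdots<\mu_l$. Let $\gamma$ be the smallest difference $\mu_{i+1}-\mu_i$ (or $1$ if $l=1$). Let $\bm$ be the $r$-tuple in which $\mu_i$ is repeated $\dim V_i/V_{i-1}$ times. If $\pi_i^h$ is the $h$-orthogonal projection to $V_i$, we define
\[
\Psi(h)=\sum_i\mu_i(\pi^h_i-\pi^h_{i-1}),\qquad\Phi_\tau(h)=he^{2\tau\Psi(h)}.
\]
Then $\Phi_\tau$ is a flow on $Y$ whose orbits are geodesics, and it commutes with $b^*$ if $b$ preserves the flag. We call $b$ \textbf{unipotent} if it preserves the flag and acts trivially on each $V_i/V_{i-1}$. In this case
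\begin{equation}\label{uni}
|b-1|_{\Phi_\tau(h)}\leq e^{-\gamma\tau}|b-1|_h\qquad(\tau\geq0).
\end{equation}
Fix also a splitting of the flag. Let $\Theta$ act by $\mu_i$ on the $i^{th}$ summand, and put $\theta_\tau=e^{\tau\Theta}$. Let $P\subset Y$ be the set of metrics for which the splitting is orthogonal, and put $\varphi(h)=d(h,P)$. Note that $\theta_\tau^*$ preserves $P$ and agrees there with $\Phi_\tau$.

\begin{lemma}\label{sym}
Let $\tau\geq0$.
\begin{enumerate}
\item $\Phi_\tau$ is $1$-Lipschitz. In particular $d(\Phi_\tau h,\theta_\tau^*h)\leq2\varphi(h)$.
\item If $h_u^{-1}\partial_uh_u=-2K_u$, then $d(h_{t-\tau},\Phi_\tau h_t)\leq2\int_{t-\tau}^t|K_u-\Psi(h_u)|\,du$.
\item $\varphi(\Phi_\tau h)\leq\varphi(h)-\min(\varphi(h),1)+Ce^{-\gamma\tau}$, where $C$ depends only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any two metrics are of the form $h$ and $b^*h$ with $b$ preserving the flag. The norms of $b^{\pm1}$ with respect to $\Phi_\tau h$ are bounded for $\tau\geq0$. So the convex function $d(\Phi_\tau h,\Phi_\tau b^*h)$ is bounded for $\tau\geq0$, and is therefore non-increasing. For the second statement, compare $h$ with a nearest point of $P$.

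(2) The path $u\mapsto\Phi_{u-t+\tau}(h_u)$ joins the two points. By (1) its speed is at most $2|K_u-\Psi(h_u)|$.

(3) Suppose first that $\varphi(h)\leq1$. Then $h=b^*y$ with $y\in P$ and $b$ unipotent. The block diagonal group acts transitively on $P$, so by compactness $|b^{\pm1}-1|_y\leq C$. Then (\ref{elem}) and (\ref{uni}) give $\varphi(\Phi_\tau h)\leq Ce^{-\gamma\tau}$. If $\varphi(h)>1$, apply this to the point at distance $1$ from $P$ on a shortest geodesic from $P$ to $h$, and use (1).
\end{proof}

\section{The Filtration Associated to an Ancient Solution}

In this section $h_t$ is a finite energy ancient solution on $E$, and we write $h_t=h_0e^{s_t}$.

\subsection{The Type of the Solution}

\begin{proposition}\label{type}
There is an increasing $r$-tuple $\bm$ of real numbers such that $f(K_t)\leq f(\bm)$ on $X-S$, for all $t\leq0$ and all convex invariant functions $f$. In particular $|K_t|\leq|\bm|$. Moreover $\|K_t\|_{L^2}\to|\bm|$ as $t\to-\infty$.
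\end{proposition}

\begin{proof}
By Lemma \ref{ineq} (3), for $t\leq t'\leq0$ we have
\begin{equation}\label{energy}
2\int_t^{t'}\|\nabla K_u\|_{L^2}^2\,du=\|K_t\|_{L^2}^2-\|K_{t'}\|_{L^2}^2 .
\end{equation}
So there is a sequence $t_j\to-\infty$ with $\|\nabla K_{t_j}\|_{L^2}\to0$. The ordered eigenvalues of $K_t$ are bounded, and their gradients are bounded by $|\nabla K_t|$. By the Poincar\'e inequality, along a subsequence they converge in $L^2$ to a constant vector $\bm$. Since $\|K_t\|_{L^2}$ is monotone, it converges to $|\bm|$.

If $H$ is the heat kernel of $X$, Lemma \ref{ineq} (3) gives
\[
f(K_t)(x)\leq\int_XH_{t-t_j}(x,\cdot)f(K_{t_j}).
\]
As $j\to\infty$ the kernel converges uniformly to $1$, and the right hand side converges to $f(\bm)$.
\end{proof}

We denote the distinct entries of $\bm$ by $\mu_1<\cdots<\mu_l$. We do not yet know that they are the slopes of anything.

\begin{proposition}\label{lyap}
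We have $|s_t|\leq2|t||\bm|$. For almost every $x$, the ordered eigenvalues of $s_{-j}(x)/2j$ converge to $\bm$ as $j\to\infty$ through the integers.
\end{proposition}

\begin{proof}
Write $m_k$ for the sum of the $k$ largest eigenvalues, which is a convex invariant function. By Proposition \ref{type}, $m_k(K_t)\leq m_k(\bm)$, and $\Tr K_t=m_r(\bm)$. Applying (\ref{flow}) to the norm of a vector in $\Lambda^kE$, we obtain
\[
m_k(s_t)\leq2|t|m_k(\bm),
\]
with equality for $k=r$. So the increasing vector $v_t$ of eigenvalues of $s_t/2|t|$ lies in the convex hull of the permutations of $\bm$. In particular $|v_t|\leq|\bm|$. If $\bm=0$ there is nothing more to prove.

Otherwise, (\ref{don2}) gives
\[
\|s_t\|_{L^2}\geq\frac2{|\bm|}\int_t^0\|K_u\|^2_{L^2}\,du=2|t||\bm|-o(|t|).
\]
Therefore $|v_t|\to|\bm|$ in measure. The only increasing vector of norm $|\bm|$ in the convex hull is $\bm$ itself, so $v_t\to\bm$ in measure, and hence in $L^1$.

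The function $L_k(t)=\log\Tr\Lambda^ke^{s_t}$ differs from $m_k(s_t)$ by a bounded amount. So $\int_XL_k(t)/2|t|\to m_k(\bm)$. By Lemma \ref{ineq} (1) applied to $\Lambda^kE$, we have $\Delta L_k(t)\geq-C$ uniformly in $t$. By (\ref{green}), the set where $|L_k(-j)-\int_XL_k(-j)|>\varepsilon j$ has measure at most $C(\varepsilon j)^{-p}$. This is summable in $j$, and the Borel-Cantelli lemma completes the proof.
\end{proof}

\subsection{Holomorphicity of the Limiting Flag}

\begin{proposition}\label{filt}
There is a filtration $0=E_0\subset\cdots\subset E_l=E$ by saturated subsheaves, with the rank of $E_i/E_{i-1}$ equal to the multiplicity of $\mu_i$ in $\bm$, such that at almost every point
\[
d\big(h_t,\Phi_{|t|}(h_0)\big)=o(|t|)\quad\text{as }t\to-\infty .
\]
Here $\Phi$ is defined by this filtration and the weights $\mu_i$.
\end{proposition}

\begin{proof}
The curve $h_t(x)$ has bounded speed. By Theorem \ref{kai} and Proposition \ref{lyap}, $u_t=s_t/|t|$ converges almost everywhere to an endomorphism $u$ with eigenvalues $2\bm$, and $d(h_t,h_0e^{|t|u})=o(|t|)$. Let $\pi_i$ be the $h_0$-orthogonal projection to the sum of the eigenspaces of $u$ for $2\mu_1,\ldots,2\mu_i$. We must show that the $\pi_i$ define subsheaves. The argument is that of \cite{UY} and \cite[Section 5]{SI}.

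Choose an $h_0$-orthonormal eigenbasis $e_a$ of $u_t$ with eigenvalues $\lambda_a$. Let $(\db u_t)_{ab}$ be the component of $\db u_t$ taking $e_b$ to $e_a$. The right hand side of (\ref{don1}) is $O(|t|)$, so
\[
\int_X\sum_{a,b}\frac{e^{|t|(\lambda_a-\lambda_b)}-1}{\lambda_a-\lambda_b}\,|(\db u_t)_{ab}|^2\leq C .
\]
For $|t|\geq1$ the weights in this sum are bounded below by a positive constant. They tend to infinity uniformly where $\lambda_a-\lambda_b\geq c$.

Choose smooth functions $\chi$ and $\chi'$ on $\mathbb R$, equal to $1$ near $\{2\mu_1,\ldots,2\mu_i\}$ and near $\{2\mu_{i+1},\ldots,2\mu_l\}$ respectively, such that the support of $\chi'$ lies strictly to the right of that of $\chi$. Then $\chi(u_t)\to\pi_i$ and $\chi'(u_t)\to1-\pi_i$ boundedly almost everywhere, and $\chi(u_t)$ is bounded in $L^2_1$. The components of $\chi'(u_t)\,\db\chi(u_t)$ are
\[
-\frac{\chi'(\lambda_a)\chi(\lambda_b)}{\lambda_a-\lambda_b}\,(\db u_t)_{ab},
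\]
so they tend to zero in $L^2$. Hence $\pi_i\in L^2_1$ and $(1-\pi_i)\db\pi_i=0$.

By the regularity theorem of Uhlenbeck and Yau \cite{UY}, which is local, $\pi_i$ is the projection to a saturated coherent subsheaf of $E|_{X-S}$. Near a point of $S$, embed $E$ in a free sheaf. The subsheaf then corresponds to a meromorphic map to a Grassmannian, which extends across $S$ by Levi's theorem. This gives $E_i$. By construction $u=2\Psi(h_0)$ almost everywhere.
\end{proof}

\section{Resolution of the Filtration and a Comparison Principle}

In this section we fix any filtration $E_i$ of $E$ by saturated subsheaves, with quotients $Q_i$, and any real weights $\mu_1<\cdots<\mu_l$. Let $Z$ be the set where some $Q_i$ is not locally free. It contains $S$ and has codimension at least two.

\subsection{Reference Metrics on the Resolution}

By Hironaka's theorem \cite{H} there is a composition $\pi:\tilde X\to X$ of blowups with smooth centres lying over $Z$, such that $\tilde E=\pi^*E/\text{torsion}$ is locally free and the filtration extends to a filtration of $\tilde E$ by subbundles. See \cite{BS} and \cite[Section 4]{SIB}. We write $\tilde Q_i$ for the quotient bundles and $D=\pi^{-1}(Z)$, and we identify $\tilde X-D$ with $X-Z$.

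There is an effective divisor with support $D$ whose negative is $\pi$-ample. Hence there are a K\"ahler form $\eta$ on $\tilde X$ and a constant $C_\eta$ such that
\begin{equation}\label{eta}
\eta=C_\eta\,\omega+\sqrt{-1}\partial\db\psi\quad\text{on }X-Z,
\end{equation}
where $\psi\leq0$ is the logarithm of the squared norm of a section defining this divisor. If $Z$ is empty we take $\eta=\omega$ and $\psi=0$. Note that $e^{c|\psi|}$ is integrable on $\tilde X$ for small $c$, and that
\begin{equation}\label{vol}
\omega^n\leq C\eta^n,\qquad(\Lambda_\omega\eta)\,\omega^n\leq C\eta^n .
\end{equation}

Fix a smooth metric $\bar h$ on $\tilde E$. It determines a smooth splitting $\tilde E=\oplus_i\tilde Q_i$, and hence $\Theta$, $\theta_t$, $P$ and $\varphi$ in each fibre, as in Section 2.3. For $t\leq0$ put
\[
\bar h_t=\theta_{-t}^*\bar h=\Phi_{|t|}(\bar h).
\]
Replacing $\bar h$ by $\bar h_t$ is equivalent to multiplying the component of the second fundamental form in $\operatorname{Hom}(\tilde Q_j,\tilde Q_i)$, $i<j$, by $e^{t(\mu_j-\mu_i)}\leq1$. Therefore
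\begin{equation}\label{refcurv}
|F_{\bar h_t}|_\eta\leq C\quad\text{and}\quad|K_{\bar h_t}|\leq C\Lambda_\omega\eta,\qquad\text{uniformly for }t\leq0 .
\end{equation}
The same holds with $\bar h$ replaced by any smooth metric on $\tilde E$ for which the splitting is orthogonal.

\begin{lemma}\label{log}
\leavevmode
\begin{enumerate}
\item Let $h$ be an admissible metric on $E$, or a direct sum of admissible metrics on the $Q_i^{**}$ with respect to the above splitting. Then $d(h,\bar h)\leq C(1+|\psi|)$, where $C$ depends on $h$.
\item Let $h$ be an admissible metric on $E$ with $|K_h|\leq C_1$. Then for $t\leq0$,
\[
d(h,\bar h_t)\leq\int_Xd(h,\bar h_t)+C(1+|\psi|),
\]
where $C$ depends on $h$ only through $C_1$, and is independent of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Local generators of $E$ have bounded $h$-norm by Theorem \ref{BS}. They are meromorphic sections of $\tilde E$ which generate it away from $D$. So a local frame of $\tilde E$ is a combination of them whose coefficients have poles only along $D$. This gives $h\leq Ce^{C|\psi|}\bar h$. The opposite inequality is obtained from the duals. The same argument applies to $Q_i^{**}$ and $\tilde Q_i$.

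(2) By Lemma \ref{ineq} (1), (\ref{refcurv}) and (\ref{eta}), we have $\Delta(d(h,\bar h_t)+C\psi)\geq-C$ on $X-Z$ for a suitable $C$. This function lies in $L^3$ by (1), so we may apply (\ref{green}).
\end{proof}

\subsection{Local Symmetries}

Cover $\tilde X$ by finitely many open sets $U_\alpha$, such that the filtration of $\tilde E$ splits \emph{holomorphically} near the closure of each. Such a splitting defines holomorphic endomorphisms $\Theta^\alpha$ and $\theta^\alpha_t=e^{t\Theta^\alpha}$. Pulling back by $\theta_t^\alpha$ takes solutions of (\ref{flow}) on $U_\alpha-D$ to solutions. We have
\[
\Theta^\alpha=n_\alpha\Theta n_\alpha^{-1}
\]
for a smooth unipotent automorphism $n_\alpha$, which is bounded together with its inverse. The next lemma says that such changes of splitting are almost invisible when $t$ is very negative.

\begin{lemma}\label{small}
Let $b$ be a unipotent automorphism of $\tilde E|_{U_\alpha}$ with $|b^{\pm1}|_{\bar h}\leq C_1$. Let $t\leq0$, and let $h$ be a metric on $X-Z$ with
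\[
d(h,\bar h_t)\leq\tfrac\gamma2|t|+C_1(1+|\psi|).
\]
Then $\|d(h,b^*h)\|_{L^2(U_\alpha,\eta)}\leq Ce^{ct}$, where $C$ and $c$ depend only on $C_1$ and the fixed data.
\end{lemma}

\begin{proof}
By (\ref{uni}) and (\ref{elem}), $|b^{\pm1}-1|_h\leq Ce^{-\gamma|t|/2+C_1|\psi|}$. So $d(h,b^*h)\leq Ce^{\gamma t/4}$ on the set where $C_1|\psi|\leq\gamma|t|/4$. The complement of this set has $\eta$-volume at most $Ce^{ct}$. On it we use
\[
d(h,b^*h)\leq2d(h,\bar h_t)+d(\bar h_t,b^*\bar h_t)\leq C(1+|t|+|\psi|),
\]
together with H\"older's inequality.
\end{proof}

The following lemma patches local subsolutions. It only requires them to be close, and involves no estimate on their derivatives.

\begin{lemma}\label{patch}
For $t\in[t_1,t_2]$, where $t_2-t_1\leq1$, let $\sigma_t$ and $\sigma^\alpha_t$ be continuous families of functions on $X-Z$ and $U_\alpha-D$ respectively, all of which are $O(1+|\psi|)$. Suppose that
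\[
(\partial_t-\Delta)\sigma_t^\alpha\leq0,\qquad\|\sigma_t-\sigma_t^\alpha\|_{L^2(U_\alpha,\eta)}\leq\varepsilon .
\]
Then
\begin{equation}\label{patch1}
\int_X\sigma_{t_2}\leq\int_X\sigma_{t_1}+C\varepsilon .
\end{equation}
If in addition $\Delta\sigma^\alpha_t\geq-C_1$, then
\begin{equation}\label{patch2}
\Big\|\sigma_t-\int_X\sigma_t\Big\|_{L^p}\leq C(C_1+\varepsilon).
\end{equation}
The constant $C$ depends only on the fixed data.
\end{lemma}

\begin{proof}
Let $\zeta_\alpha$ be a smooth partition of unity on $\tilde X$ subordinate to the $U_\alpha$. With respect to $\omega$ we have $|\Delta\zeta_\alpha|+|\nabla\zeta_\alpha|^2\leq C\Lambda_\omega\eta$. By (\ref{vol}), $\nabla\zeta_\alpha\in L^2(X)$, and
\begin{equation}\label{err}
\int_X|\sigma_t-\sigma_t^\alpha|\big(|\Delta\zeta_\alpha|+|\nabla\zeta_\alpha|\big)+\|\sigma_t-\sigma_t^\alpha\|_{L^2(U_\alpha,\omega)}\leq C\varepsilon .
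\end{equation}
Let $f\geq0$ be smooth on $X$. We may use $\zeta_\alpha f$ as a test function in the inequalities for $\sigma^\alpha$. Indeed $\zeta_\alpha f\chi_\rho$ has compact support in $U_\alpha-D$. The terms involving derivatives of $\chi_\rho$ tend to zero by (\ref{cut}), since $\sigma^\alpha\in L^6$ and $\nabla\zeta_\alpha\in L^2$.

Take $f=1$. Since $\sum_\alpha\Delta\zeta_\alpha=0$, we obtain, weakly in $t$,
\[
\frac d{dt}\sum_\alpha\int_X\zeta_\alpha\sigma^\alpha_t\leq\sum_\alpha\int_X(\sigma^\alpha_t-\sigma_t)\Delta\zeta_\alpha\leq C\varepsilon .
\]
The sum on the left differs from $\int_X\sigma_t$ by at most $C\varepsilon$. This proves (\ref{patch1}).

For general $f$, the elliptic inequality and (\ref{err}) give
\[
\int_X\sigma_t\Delta f=\sum_\alpha\int_X\sigma_t\Delta(\zeta_\alpha f)\geq-C_1\int_Xf-C\varepsilon\big(\|f\|_{C^1}+\|\Delta f\|_{L^2}\big).
\]
Let $w$ be smooth with $\|w\|_{L^{2n+1}}\leq1$, and solve $\Delta f=\int_Xw-w$ with $\min f=0$. Then $\|f\|_{C^1}+\|\Delta f\|_{L^2}\leq C$. Hence $\int_X(\sigma_t-\int_X\sigma_t)w\leq C(C_1+\varepsilon)$, and (\ref{patch2}) follows by duality.
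\end{proof}

\section{Convergence at Minus Infinity}

We return to a finite energy ancient solution $h_t$, and apply Section 4 to the filtration of Proposition \ref{filt} and the weights of Proposition \ref{type}.

\subsection{Approximate Self-Similarity}

\begin{lemma}\label{ces}
As $t\to-\infty$,
\[
\int_Xd(h_t,\bar h_t)=o(|t|)\qquad\text{and}\qquad\int_t^0\int_X|K_u-\Psi(h_u)|\,du=o(|t|).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sym} (1), $d(\Phi_{|t|}h_0,\bar h_t)\leq d(h_0,\bar h)$, which is integrable by Lemma \ref{log}. So the first statement follows from Proposition \ref{filt} and dominated convergence.

For the second, let $h^{(i)}$ denote the metric induced by $h$ on $Q_i$, and put
\[
\mathcal B(h)=\sum_i\mu_i\log\frac{\det h^{(i)}}{\det\bar h^{(i)}} .
\]
The derivative of $\mathcal B$ along a path is $\Tr(\Psi(h)h^{-1}\dot h)$. So $\mathcal B$ is $|\bm|$-Lipschitz, $\mathcal B(\bar h_t)=2|t||\bm|^2$, and $\partial_t\mathcal B(h_t)=-2\Tr(K_t\Psi(h_t))$. The first statement therefore gives
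\[
\int_t^0\int_X\big(|\bm|^2-\Tr(K_u\Psi(h_u))\big)\,du=o(|t|).
\]
Since $|K|\leq|\bm|=|\Psi|$, we have $|K-\Psi|^2\leq2(|\bm|^2-\Tr(K\Psi))$. We conclude by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{seq}
There is a sequence $T_m\to-\infty$ such that $\varphi(h_{T_m})\to0$ in measure on $X$, and such that $d(h_{T_m-a},\theta_a^*h_{T_m})\to0$ in measure for every $a\in[0,1]$.
\end{lemma}

\begin{proof}
Fix $\tau\geq1$, and put
\[
\varphi_j=\varphi(h_{-j\tau}),\qquad e_j=\int_{-(j+1)\tau}^{-j\tau}\int_X|K_u-\Psi(h_u)|\,du .
\]
By Lemma \ref{sym} (2) and (3),
\[
\int_X\varphi_{j+1}\leq\int_X\varphi_j-\int_X\min(\varphi_j,1)+Ce^{-\gamma\tau}+2e_j .
\]
The averages of $e_0,\ldots,e_N$ tend to zero by Lemma \ref{ces}. Summing over $j$, we find
\[
\liminf_{j\to\infty}\Big(\int_X\min(\varphi_j,1)+e_j\Big)\leq Ce^{-\gamma\tau}.
\]
Letting $\tau\to\infty$ we obtain $T_m\to-\infty$ along which $\varphi(h_{T_m})$ and $\int_{T_m-1}^{T_m}|K_u-\Psi(h_u)|\,du$ both tend to zero in measure. By Lemma \ref{sym} (1) and (2), $d(h_{T_m-a},\theta_a^*h_{T_m})$ is at most twice their sum.
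\end{proof}

\subsection{Exponential Convergence and Polystability}

We now rescale the solution, putting $\hat h_t=\theta_t^*h_t$.

\begin{proposition}\label{expconv}
There is a measurable metric $k=\oplus_ik_i$ on $\oplus_iQ_i$ over $X-Z$ such that
\[
\int_Xd(\hat h_t,k)\leq Ce^{ct}\qquad(t\leq0).
\]
Moreover $d(\hat h_t,\bar h)\leq C(1+|\psi|)$ uniformly in $t$.
\end{proposition}

\begin{proof}
Fix $a\in[0,1]$. For $t\leq-a$ define
\[
\sigma_t=d(h_t,\theta_a^*h_{t+a})=d(\hat h_t,\hat h_{t+a}),\qquad\sigma^\alpha_t=d\big(h_t,(\theta^\alpha_a)^*h_{t+a}\big).
\]
Both arguments of $\sigma_t^\alpha$ solve the flow. So $(\partial_t-\Delta)\sigma^\alpha_t\leq0$ and $\Delta\sigma^\alpha_t\geq-4|\bm|$.

The automorphism $b=\theta_a^\alpha\theta_{-a}$ is unipotent and bounded together with its inverse, and
\[
|\sigma_t-\sigma_t^\alpha|\leq d(h_{t+a},b^*h_{t+a}).
\]
By Lemma \ref{ces} and Lemma \ref{log} (2), the metrics $h_t$ satisfy the hypothesis of Lemma \ref{small}, with a constant independent of $t$. Hence Lemma \ref{patch} applies near time $t$ with $\varepsilon=Ce^{ct}$, uniformly in $a$.

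By Lemma \ref{seq}, $\sigma_{T_m-a}\to0$ in measure. Together with (\ref{patch2}), this shows first that $\int_X\sigma_{T_m-a}$ is bounded, and then that $\sigma_{T_m-a}$ is bounded in $L^p$. Since $p>1$, it follows that $\int_X\sigma_{T_m-a}\to0$. Now apply (\ref{patch1}) on successive intervals between $T_m-a$ and $t$, sum the geometric series of errors, and let $m\to\infty$. We obtain
\[
\int_Xd(\hat h_t,\hat h_{t+a})\leq Ce^{ct}\qquad\text{for all }a\in[0,1].
\]
So $\hat h_t$ is Cauchy for the $L^1$ distance, and converges to a limit $k$ at the stated rate. Since $\varphi(\hat h_{T_m})=\varphi(h_{T_m})\to0$ in measure, the splitting is orthogonal for $k$.

Finally, $\int_Xd(h_t,\bar h_t)=\int_Xd(\hat h_t,\bar h)$ is now known to be bounded. The last statement follows from Lemma \ref{log} (2).
\end{proof}

Put $k_t=\theta_{-t}^*k=\oplus_ie^{-2\mu_it}k_i$, so that the proposition reads
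\begin{equation}\label{star}
\int_Xd(h_t,k_t)\leq Ce^{ct}.
\end{equation}

\begin{proposition}\label{poly}
The metrics $\hat h_t$ converge to $k$ exponentially fast in $C^\infty_{loc}(X-Z)$. Each $k_i$ is an admissible Hermitian-Einstein metric on $Q_i^{**}$ with constant $\mu_i$. In particular $Q_i^{**}$ is polystable of slope $\mu_i$, and the filtration is ascending.
\end{proposition}

\begin{proof}
On $U_\alpha-D$, consider the solutions $(\theta^\alpha_T)^*h_{T+\tau}$, $\tau\in[-1,0]$, of (\ref{flow}). We have $\theta_T^\alpha=\theta_Tn_{\alpha,T}$, where
\[
n_{\alpha,T}=\theta_{-T}n_\alpha\theta_Tn_\alpha^{-1}\longrightarrow n_\alpha^{-1}
\]
exponentially fast in $C^\infty$ as $T\to-\infty$. By Proposition \ref{expconv}, these solutions are locally uniformly bounded above and below, and converge exponentially in $L^1_{loc}$ to $(n_\alpha^{-1})^*k_\tau$. By Remark \ref{reg} all their derivatives are locally bounded. By interpolation the convergence is exponential in $C^\infty_{loc}$, and the limit solves (\ref{flow}).

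This limit is the direct sum of the metrics $e^{-2\mu_i\tau}k_i$ with respect to a holomorphic splitting. Hence $K_{k_i}=\mu_i\mathbf{Id}$. Since $\|F_t\|_{L^2}$ is bounded, Fatou's lemma gives $F_{k_i}\in L^2(X-Z)$. The reflexive extension of $Q_i|_{X-Z}$ is $Q_i^{**}$, so the remaining statements follow from Theorem \ref{BS}.
\end{proof}

\section{Construction of Ancient Solutions}

In this section we fix a marked ascending filtration of $E$, and apply Section 4 with the slopes as weights. We form $k=\oplus_ik_i$ using the smooth splitting, and put $k_t=\theta_{-t}^*k$. In general $k_t$ is singular along $Z$ and does not solve the flow. Nevertheless solutions stay close to it.

\begin{lemma}\label{shadow}
There are constants $C$ and $c$, depending only on the marked filtration and the choices in Section 4, such that every admissible solution $h_t$ on $[t_1,0]$ satisfies
\[
\int_Xd(h_t,k_t)\leq\int_Xd(h_{t_1},k_{t_1})+Ce^{ct}\qquad(t_1\leq t\leq0).
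\]
\end{lemma}

\begin{proof}
The metric $k^\alpha_t=(n_\alpha^{-1})^*k_t$ is a direct sum of solutions with respect to a holomorphic splitting, so it solves (\ref{flow}) on $U_\alpha-D$. Put $\sigma_t=d(h_t,k_t)$ and $\sigma^\alpha_t=d(h_t,k_t^\alpha)$. Then $|\sigma_t-\sigma_t^\alpha|\leq d(k_t,k_t^\alpha)$. By Lemma \ref{log} (1), $d(k_t,\bar h_t)=d(k,\bar h)\leq C(1+|\psi|)$. So Lemma \ref{small} applies to $k_t$, and we conclude by summing (\ref{patch1}).
\end{proof}

To produce solutions we use the degenerate flow of Bando and Siu, see \cite{BS} and \cite[Section 6]{SIB}.

\begin{proposition}\label{degen}
Let $\tilde h$ be a smooth metric on $\tilde E$ with $|F_{\tilde h}|_\eta\leq N$. There is an admissible solution $h_t$, $t>0$, on $E$ such that
\[
\int_Xd(h_t,\tilde h)\leq CNt,\qquad\|F_t\|^2_{L^2}\leq\|K_t\|^2_{L^2}+C_0,
\]
where $C$ and $C_0$ are independent of $\tilde h$. For $t\geq a>0$, $\|K_t\|_{L^\infty}$ is bounded in terms of $N$ and $a$.
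\end{proposition}

\begin{proof}
Consider the flows on $\tilde X$ with initial condition $\tilde h$, for the K\"ahler forms $\omega_\varepsilon=\pi^*\omega+\varepsilon\eta$. The $L^1(\omega_\varepsilon)$ norms of their Hermitian-Einstein tensors are at most $CN$ initially, and are non-increasing. It is shown in the references above that the heat kernels of $\omega_\varepsilon$ are bounded uniformly in $\varepsilon$ for $t\geq a$, which gives the $L^\infty$ bound. It is also shown there that a subsequence converges locally on $X-Z$ to a solution of (\ref{flow}).

The first inequality follows by integrating the $L^1$ bound in time and applying Fatou's lemma. The second follows in the same way from the Chern-Weil identity for $\omega_\varepsilon$, whose topological term is bounded. The limit is an admissible solution on $E$ by Remark \ref{reg}.
\end{proof}

\begin{proposition}\label{exist}
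There is a finite energy ancient solution on $E$ which satisfies (\ref{star}).
\end{proposition}

\begin{proof}
We take two limits, since a uniform bound on the energy is only available after the first.

\textbf{Step 1.} Fix $m\geq1$. Interpolating between $k$ and $\bar h$ along geodesics in a small neighbourhood of $D$, we obtain a smooth metric $k^m$ on $\tilde E$, for which the splitting is orthogonal, with $\int_Xd(k^m,k)\leq1/m$. As in (\ref{refcurv}), the metrics $\theta_{-T}^*k^m$ have $|F|_\eta\leq N_m$ for all $T\leq0$.

For $T<-1$, let $h^{m,T}_t$, $t>T$, be the solution given by Proposition \ref{degen} starting from $\theta_{-T}^*k^m$ at time $T$. Choose $a_m\in(0,1]$ with $(CN_m+2|\bm|)a_m\leq1/m$. At time $T+a_m$ the $L^1$ distance from $h^{m,T}_t$ to $k_t$ is at most $2/m$. By Lemma \ref{shadow},
\begin{equation}\label{approx}
\int_Xd(h^{m,T}_t,k_t)\leq\frac2m+Ce^{ct}\qquad(T+a_m\leq t\leq0).
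\end{equation}
On this interval $|K|$ is bounded by a constant which depends on $m$ but not on $T$. By Lemma \ref{log} (2), these solutions are bounded above and below on compact subsets of $(X-Z)\times(-\infty,0]$, uniformly as $T\to-\infty$.

By Remark \ref{reg}, a subsequence converges to a finite energy ancient solution $h^m_t$ on $E$. By Fatou's lemma and bounded convergence, it satisfies (\ref{approx}) and $\|F_t\|_{L^2}^2\leq\|K_t\|_{L^2}^2+C_0$.

\textbf{Step 2.} Let $\bm'$ be the vector attached to $h^m_t$ by Proposition \ref{type}. By Proposition \ref{lyap}, $\int_Xd(h^m_0,h^m_t)/2|t|\to|\bm'|$. By (\ref{approx}) this limit is $|\bm|$. So Proposition \ref{type} gives $|K_{h^m_t}|\leq|\bm|$, and consequently $\|F_{h^m_t}\|_{L^2}^2\leq|\bm|^2+C_0$.

These bounds are independent of $m$. We may therefore repeat the compactness argument as $m\to\infty$. The limit is a finite energy ancient solution, and it satisfies (\ref{star}).
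\end{proof}

\section{Proof of the Main Theorems}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_t$ be a finite energy ancient solution. Proposition \ref{poly} provides a marked ascending filtration, with $Z=\Za$. If $v=v_1+\cdots+v_i$ is the decomposition of a vector in $E_i$ with respect to the splitting, then
\[
e^{\mu_it}|v|_{h_t}=\Big|\sum_{j\leq i}e^{(\mu_i-\mu_j)t}v_j\Big|_{\hat h_t}\longrightarrow|v_i|_{k_i}.
\]
This proves (\ref{growth}). Clearly (\ref{growth}) determines the slopes, the flags at general points, and the metrics $k_i$. A saturated subsheaf is determined by its general fibres, so the marked filtration is unique.

Conversely, given a marked ascending filtration, let $h_t$ be the solution of Proposition \ref{exist}. It also satisfies (\ref{star}) for the model $k_t'$ built from its own marked filtration. So $\int_Xd(k_t,k'_t)\to0$. At each point, $k_t$ and $k_t'$ are geodesics, so their distance is a convex function of $t$. It therefore tends to zero as $t\to-\infty$ at almost every point. Thus they give the same limits in (\ref{growth}), and the two marked filtrations coincide.

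Finally, suppose that $h_t$ and $h'_t$ have the same marked filtration. By (\ref{star}), $\int_Xd(h_t,h_t')\to0$ as $t\to-\infty$. By Lemma \ref{ineq} (2) and Lemma \ref{log} (1), this quantity is non-increasing in $t$. Hence it vanishes identically.
\end{proof}

\begin{proposition}\label{exp}
An ancient solution on a holomorphic vector bundle has finite energy if and only if $\|d(h_0,h_t)\|_{L^2}=O(|t|)$.
\end{proposition}

\begin{proof}
One direction is contained in Proposition \ref{lyap}. For the other, put $y(T)=\int_{-T}^0\|K_u\|^2_{L^2}\,du$, which we may assume to be positive for large $T$. By (\ref{don2}), $y\leq CT\sqrt{y'}$, that is, $(1/y)'\leq-1/(C^2T^2)$. Integrating from $T$ to $\infty$ gives $y(T)\leq C^2T$. Since $\|K_t\|_{L^2}$ is monotone, it is bounded.
\end{proof}

\subsection{The Limiting Connection and the Bubbling Set}

\begin{proof}[Proof of Theorem \ref{conv}]
(1) We have $d(k_t,k_{t+1})=2|\bm|$. By (\ref{star}) and monotonicity of $\|K_t\|_{L^2}$,
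\[
2|\bm|-Ce^{ct}\leq\int_Xd(h_t,h_{t+1})\leq2\|K_t\|_{L^2}.
\]
So $|\bm|^2-\|K_t\|_{L^2}^2\leq Ce^{ct}$. By (\ref{energy}), $\int_{t-1}^t\|\partial_uA_u\|_{L^2}^2\,du\leq Ce^{ct}$. Summing over unit intervals, we see that $A_t$ converges exponentially in $L^2$ to a limit $A_{-\infty}$.

By the proof of Proposition \ref{poly}, all covariant derivatives of $K_t$ of positive order decay exponentially on compact subsets of $X-Z$. So do $\partial_tA_t$ and its covariant derivatives, which gives exponential convergence in $C^\infty_{loc}(X-Z)$.

The map $g_t\theta_t$ pulls back $h_0$ to $\hat h_t$, and pulls back $\db_{A_t}$ to $\theta_{-t}\db_E\theta_t$. These converge smoothly to $k$ and to the holomorphic structure of $\oplus_iQ_i$. By elliptic estimates, a subsequence of the maps $g_t\theta_t$ converges on $X-Z$ to a holomorphic isometry from $(\oplus_iQ_i,k)$ to the limit.

(2) We follow the method used for the forward flow in \cite{SW}. Suppose that $E$ is locally free at $x$, and that $|F_{t_j}|$ is uniformly bounded on a ball $B\ni x$ for some sequence $t_j\to-\infty$. We must show that each $E_i$ is a subbundle at $x$.

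By Uhlenbeck's theorem \cite{U}, after shrinking $B$, passing to a subsequence and changing gauge, $A_{t_j}$ converges weakly in $L^q_1(B)$, $q>2n$, to a connection $A'$. On $B-Z$ this is gauge equivalent to $A_{-\infty}$. So $K_{A'}$ is bounded and parallel on $B-Z$, and hence parallel on $B$, with eigenvalues $\bm$. Let $\varrho$ be the rank of $E_i$, and let $\nu$ be the sum of the $\varrho$ smallest entries of $\bm$. The eigenvalue $\nu$ of $K_{A'}$ on the $\varrho^{th}$ exterior power is simple, and defines a holomorphic line subbundle $L$ over $B$.

Let $\xi$ be the holomorphic section of $\Lambda^\varrho E$ over $B$ given by a generator of $\det E_i$. It vanishes exactly where $E_i$ is not a subbundle. We have $e^{\nu t}|\xi|_{h_t}=|\xi|_{\hat h_t}$. The logarithm of this function is at most $C(1+|\psi|)$ by Proposition \ref{expconv}, and its Laplacian is bounded below. By the mean value inequality it is bounded above near $x$, uniformly in $t$.

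Hence, in the chosen gauges, a subsequence of the sections $e^{\nu t_j}g_{t_j}\xi$ converges uniformly near $x$ to an $A'$-holomorphic section $\xi'$. By (1), away from $Z$ this is a nowhere vanishing section of $L$. By continuity it is a section of $L$ everywhere. Its zeros have codimension at least two, so there are none. Therefore $\xi(x)\neq0$.
\end{proof}

\subsection{Flow Lines and Long Time Limits}

\begin{proof}[Proof of Corollary \ref{lines}]
A solution as in (1) lies in a single complex gauge orbit, which defines a holomorphic bundle $E$. Its limit at $-\infty$ is given by Theorems \ref{main} and \ref{conv}. Its limit at $+\infty$ is $Gr_\omega^{HNS}(E)^{**}$ by \cite[Theorem 1.1]{SIB}. This gives (2).

Conversely, given (2), choose a marking, which exists by Theorem \ref{BS}. The corresponding ancient solution is smooth on $X$, and extends to all $t\in\mathbb R$ by \cite{DO}. By the same theorems it has the required limits.
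\end{proof}

\begin{proof}[Proof of Theorem \ref{attr}]
By Lemma \ref{ineq} (3), $|K_{A^j_t}|$ is bounded uniformly in $j$ and $t\geq1$. We apply Uhlenbeck compactness \cite[Theorem 5.2]{UY} to $A^j_{t_j}$. After changing gauge, a subsequence converges weakly in $L^q_{1,loc}$, $q>2n$, outside a closed set $\Sigma$ of finite $(2n-4)$-dimensional Hausdorff measure. Near each point of $X-\Sigma$ we may then choose holomorphic frames which converge in $C^1$.

Write $A^j_{t_j+t}$ as a solution $h^j_t$ of (\ref{flow}) for the holomorphic structure $\db_{A^j_{t_j}}$, with $h_0^j$ the given metric. Then $d(h^j_0,h^j_t)\leq C|t|$ for $1-t_j\leq t\leq0$. By Remark \ref{reg}, in the chosen frames a subsequence converges smoothly to an ancient solution over $X-\Sigma$, with $\|K_t\|_{L^\infty}$ and $\|F_t\|_{L^2}$ bounded. By the same remark this is a finite energy ancient solution on a reflexive sheaf, and Theorem \ref{main} applies.
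\end{proof}

\begin{remark}
By (\ref{growth}), translating a solution in time by $a$ replaces $k_i$ by $e^{-2\mu_ia}k_i$. If we keep the marked quotients fixed instead, this amounts to scaling the extension data. For example, when $l=2$ the solutions with given marked quotients are parametrised by the classes $e\in\operatorname{Ext}^1(Q_2,Q_1)$ whose middle term is reflexive, modulo the unitary automorphisms of $Q_1$ and $Q_2$. In this parametrisation the flow is the linear flow $e\mapsto e^{(\mu_2-\mu_1)t}e$.
\end{remark}

\begin{example}
Let $X$ be projective with $n\geq2$, let $H$ be an ample line bundle, and let $E$ be any bundle of rank two. For large $m$, a general section of $E\otimes H^m$ vanishes along a non-empty submanifold $Z$ of codimension two. The sequence
\[
0\longrightarrow H^{-m}\longrightarrow E\longrightarrow\mathcal I_Z\otimes\det E\otimes H^m\longrightarrow0
\]
is then an ascending filtration. So $E$ carries smooth eternal solutions of arbitrarily large energy which bubble along $Z$ as $t\to-\infty$. If $E$ is stable, they converge smoothly to the Hermitian-Einstein connection as $t\to+\infty$. At the other extreme, if a bundle on a K\"ahler manifold has no subsheaves of intermediate rank, then every finite energy ancient solution on it is a constant Hermitian-Einstein connection.
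\end{example}

\end{document}
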